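\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{que}{Question}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oQ}{{\overline{\mathbb Q}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{On strictly rigid plane models of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every curve defined over $\Q$ is birational to a plane curve which is determined, up to a projective transformation, by its degree and the topological types of its singularities. More generally, a curve over a number field of degree $k$ has a plane model whose equisingular family consists of exactly $k$ orbits, those of its Galois conjugates. We also classify the irreducible rigid families with more than one orbit, which answers two questions of Kulikov and Shustin.
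\end{abstract}

\section*{Introduction}
\subsection{Background and motivation}
A complex plane curve is called rigid if its equisingular family is a finite union of orbits of $\Aut(\PP^2)$, and strictly rigid if this family is a single orbit. Kulikov and Shustin found strictly rigid irreducible curves of every genus \cite[Theorem 5]{KS}. Their examples are double covers of the line, of degree $2n$ and genus $[n/2]-1$. For every $k$, they also found a rigid family with $k$ components, formed by unions of a dual Fermat curve and five lines \cite[Theorem 9]{KS}. They asked whether an irreducible rigid family can have more than two orbits, and whether it can have two orbits when its members are irreducible curves of positive genus.

Galois conjugate curves are equisingular, so rigidity has an arithmetic side. Paranjape \cite{Pa} related definability over number fields to coverings with rigid branch divisors. Degtyarev \cite{De} constructed arbitrarily large collections of equisingular irreducible curves whose deformation classes are distinct single orbits, and left open whether these curves are conjugate. L\"onne and Penegini \cite{LP} proved that the absolute Galois group acts faithfully on the components of equisingular families of curves with nodes and cusps.

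We show that {\it every} curve over a number field has a plane model for which conjugation accounts for the {\it entire} equisingular family. In particular, all curves over $\Q$ have strictly rigid models, and irreducible curves of any given genus form rigid families with any given number of components.

\subsection{Definitions and main results}
\subsubsection{Rigid families and plane models}
Two reduced plane curves are {\bf equisingular} if there are bijections between their components and between their singular points which preserve the degrees and genera of the components, the topological types of the points, and the incidence between points and components. Let $V(C)$ denote the family of all curves equisingular to $C$.

\begin{df}[\cite{KS}] The family $V(C)$ is {\bf $k$-rigid} if it consists of exactly $k$ orbits of $\Aut(\PP^2)$. In the case $k=1$, both $V(C)$ and $C$ are called {\bf strictly rigid}.
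\end{df}

An abstract curve $X$ is always smooth, projective and geometrically irreducible. A {\bf plane model} of $X$ is an irreducible plane curve birational to $X$.

The topological type of a germ is equivalent to the combinatorics of its embedded resolution \cite[\S8.4]{BK}. Thus it determines the multiplicities of the branches, which of them are tangent, and the types of the strict transforms under a blow-up. It also follows that $C^\sigma\in V(C)$ for every field automorphism $\sigma$ of $\C$.

\subsubsection{Main results}
We prove the following.
\begin{itemize}
\item Theorem \ref{main}: every curve over a number field of degree $k$ has a plane model $C$ such that $V(C)$ is $k$-rigid and consists of the orbits of the conjugates of $C$.
\item Theorem \ref{least}: if the genus is at most one, or the order of the automorphism group is prime to $6$, then no plane model has fewer orbits than Theorem \ref{main} gives for a smallest field of definition. In general, the field of definition cannot be replaced by the field of moduli.
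\item Theorem \ref{fermat}: for infinitely many $d$ there is a strictly rigid irreducible curve of degree $d$ and genus $(d-4)(d-8)/32$. This quadratic order of growth is the largest possible.
\item Theorem \ref{two}: the orbits of a rigid family are its connected components, except for an explicit list of irreducible $2$-rigid families of curves with rational components. So both questions of \cite{KS} have negative answers.
\end{itemize}

The models in Theorem \ref{main} have very large degree, and Theorem \ref{least} does not cover all automorphism groups. The following remains open.

\begin{que} Is there a strictly rigid irreducible curve whose normalization cannot be defined over $\Q${\rm ?} Does every genus $g$ occur for strictly rigid irreducible curves of degree $O(\sqrt g)${\rm ?}
\end{que}

We write $\dlog u=du/u$. A closed point of a curve over a number field $K\subset\C$ is identified with the set of complex points lying over it.

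\section{Rigid plane models of curves over number fields}

\begin{thm}\label{main}
Let $X$ be a curve over a number field $K$ of degree $k$. Then $X$ has a plane model $C$ over $K$ such that $V(C)$ is the union of the orbits of the curves $C^\sigma$, $\sigma:K\hookrightarrow\C$. These $k$ orbits are pairwise distinct and are the connected components of $V(C)$.
\end{thm}

\begin{cor} Every curve over $\Q$ has a strictly rigid plane model. For all $g\ge0$ and $k\ge1$, there is a $k$-rigid family of irreducible curves of genus $g$ with $k$ irreducible components.
\end{cor}

The proof uses the logarithmic Gauss map $\gamma=\dlog y/\dlog x$ of a pair of functions on $X$. At a zero or pole of $x$ its value is $\ord y/\ord x$, a number which can be read off the singularities of a suitable plane model. The map $\gamma$ does not change when $x$ and $y$ are multiplied by
$$\prod(\gamma-a_i)^{m_i}\quad\text{and}\quad\prod(\gamma-a_i)^{a_im_i},\qquad\sum m_i=0 .$$
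These products are the Horn uniformization studied by Kapranov \cite{Ka}. Choosing exponents so that a logarithmic derivative has a zero of high order goes back to Belyi \cite{Be}. We choose them so that the curve acquires a branch of very high multiplicity, and show that only the conjugates of $X$ can carry such a branch.

\subsection{Recovering a pair of functions from a singularity type}
Let $x,y$ be non-constant rational functions on a complex curve $X$ of genus $g$, and let $\Sigma(x,y)$ be the set of their zeros and poles. We call the pair $(x,y)$ {\bf admissible} if $\Sigma(x,y)$ is the union of four non-empty sets on which, respectively,
$$\begin{array}{llll}
Q_1:&\ord x=1,\ \ y=1;\qquad & O_1:&0<\ord y\le\ord x;\\
Q_2:&\ord x=-1,\ \ y/x=1;\qquad & O_2:&0<\ord(y/x)\le\ord(1/x),
\end{array}$$
and if the numbers $\mu_i=|Q_i|$ and $\mu=\mu_1+\mu_2$ satisfy $\mu_1\ne\mu_2$ and $|O_1|,|O_2|>\mu$. Denote by $C(x,y)$ the image of $X$ under the map
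$$\Big(\frac1x:1:\frac1{1+x-y}\Big).$$
As in the proof of \cite[Theorem 2]{KS}, a quadratic transformation serves here to turn contacts with lines into singular points.

\begin{lem}\label{recover}
Let $(x,y)$ be an admissible pair generating $\C(X)$, and let $C=C(x,y)$.

{\rm(a)} Every curve in $V(C)$ is projectively equivalent to a curve $C(x',y')$, where $x',y'$ are functions on its normalization $X'$ with the following properties:
\begin{itemize}
\item $\Sigma(x',y')=Q_1'\cup Q_2'\cup O'$ with $1\le|Q'_i|\le\mu_i$; we have $(x',y')=(0,1)$ on $Q_1'$ and $(1/x',y'/x')=(0,1)$ on $Q_2'$; and there is a bijection $O_1\cup O_2\to O'$ preserving the orders of both functions;
\item $\deg(\dlog y'/\dlog x')\le\deg(\dlog y/\dlog x)$;
\item if $M\ge\mu$ and $dx,dy$ vanish to order $\ge M$ at a point outside $\Sigma(x,y)$, then $dx',dy'$ do so at a point outside $\Sigma(x',y')$.
\end{itemize}

{\rm(b)} Let $(\hat x,\hat y)$ be an admissible generating pair on some curve, with the same $\mu_1,\mu_2$. Then a projective transformation taking $C$ to $C(\hat x,\hat y)$ is the identity.
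\end{lem}
{\bf Proof.} Let $C_0$ be the image of $X$ under $(z_1:z_2:z_3)=(x:y:1)$, and let $d=\deg C_0$. Consider the lines
$$L_0=\{z_2=0\},\quad L_1=\{z_1=0\},\quad L_2=\{z_3=0\},\quad L_3=\{z_1+z_3=z_2\}.$$
For $i=1,2$, the set $Q_i$ is the preimage of $q_i=L_i\cap L_3$ and gives $\mu_i$ smooth branches transversal to $L_i$. The point $q_3=L_1\cap L_2$ is not on $C_0$. The set $O_i$ is the preimage of $o_i=L_i\cap L_0$, a point of multiplicity $\nu_i>\mu$. The line $L_0$ meets $C_0$ only at $o_1,o_2$ and is tangent to no branch there. Hence $d=\nu_1+\nu_2>2\mu$.

Let $S$ be the blow-up of $q_1,q_2,q_3$, with exceptional curves $E_1,E_2,E_3$, and let $\widetilde C\subset S$ be the strict transform of $C_0$. For $i=1,2$, it meets the strict transform of $L_i$ only at $o_i$. Contracting $L_1,L_2,L_3$ to the coordinate points $v_1,v_2,v_3$ takes $\widetilde C$ to $C$. Thus $\deg C=2d-\mu$, and the multiplicities of $C$ at $v_1,v_2,v_3$ are the distinct numbers
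$$d-\mu_1,\qquad d-\mu_2,\qquad d-\mu .$$
The diagonal torus of the second plane acts on $S$. It is simply transitive on the pairs formed by a point of $L_1$ and a point of $L_2$, both outside $\bigcup E_j$.

(b) Any other point of $C$ has multiplicity at most $\max(\mu_1,\mu_2,d-\nu_1)<d-\mu$. The same description applies to $C(\hat x,\hat y)$, with the same $d$. So the transformation fixes each $v_i$. It is then diagonal, and its lift to $S$ fixes $o_1$ and $o_2$. Hence it is the identity.

(a) Let $C'\in V(C)$. The singular points of $C'$ corresponding to $v_1,v_2,v_3$ are not collinear, because $3d-2\mu>2d-\mu$. Move them to $v_1,v_2,v_3$. The strict transform $\widetilde C'\subset S$ then has the class of $\widetilde C$, so its intersection numbers with $E_1,E_2,E_3$ are $\mu_1,\mu_2,0$. By equisingularity, for $i=1,2$ it meets $L_i$ in a single point, of multiplicity $\nu_i$. As $\nu_i>\mu$, this point lies on no $E_j$, and we use the torus to move it to $o_i$.

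Let $C_0'$ be the image of $\widetilde C'$ in the first plane, and let $x',y'$ be the restrictions of $z_1/z_3$, $z_2/z_3$. Let $Q_i'$ be the preimage of $q_i$ in $X'$, and let $O'$ be that of $\{o_1,o_2\}$. Since $\deg C_0'=\nu_1+\nu_2$, the line $L_0$ meets $C'_0$ only at $o_1,o_2$ and is tangent to no branch there. So, on a branch at $o_1$, the order of $y'$ is the multiplicity of this branch of $\widetilde C'$. The order of $x'$ is its intersection number with $L_1$, that is, the multiplicity of the corresponding branch of $C'$. Both numbers are determined by the type of $(C,v_1)$. The same holds at $o_2$ for $y'/x'$ and $1/x'$. This gives the first property.

For $P\in X$, let $e(P)$ be the multiplicity of the corresponding branch of $\widetilde C$. Put $O=O_1\cup O_2$ and $\Sigma=\Sigma(x,y)$. The sections $\dlog x$ and $\dlog y$ of $\Omega^1_X(\Sigma)$ have no common zero on $\Sigma$, and their common order of vanishing at $P\notin\Sigma$ is $e(P)-1$. Hence
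$$\deg\frac{\dlog y}{\dlog x}=2g-2+|O|-\sum_{P\notin O}(e(P)-1)+\sum_{P\in Q_1\cup Q_2}e(P).$$
The same formula holds for $X'$. By equisingularity, all terms but the last agree for the two curves. The last term equals $\mu$ for $X$, and is at most $\widetilde C'\cdot(E_1+E_2)=\mu$ for $X'$. This gives the second property.

Finally, a branch of $\widetilde C$ of multiplicity $>M\ge\mu$ away from $o_1,o_2$ corresponds to such a branch of $\widetilde C'$. The latter cannot meet any $E_j$, which gives the third property. \proofend

\subsection{Construction of the model}
Now let $X$ be a curve of genus $g$ over $K$.

\medskip{\it Step 1. An auxiliary pair.}
Choose closed points $Q_1,Q_2$ of different degrees $\mu_1,\mu_2$, and a generator $\theta$ of the residue field of $Q_1$ over $\Q$. By weak approximation, there are $\xi,\eta,w\in K(X)$ such that
\begin{itemize}
\item $\xi$ has a simple zero at $Q_1$ and a simple pole at $Q_2$;
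\item $\eta=1+\xi+\theta\xi^2+O(\xi^3)$ at $Q_1$, and $\eta/\xi-1$ has a simple zero at $Q_2$;
\item $w-1$ vanishes to order $\ge3$ at $Q_1$ and $Q_2$, while $w$ vanishes at all other zeros and poles of $\xi$ and $\eta$ and has more than $\mu$ distinct zeros and more than $\mu$ distinct poles.
\end{itemize}
For large $l$, the pair $x_0=\xi w^{2l}$, $y_0=\eta w^l$ is admissible, with $O_1,O_2$ the sets of zeros and poles of $w$, and $0<\ord y_0/\ord x_0<1$ on these two sets. Put
$$\gamma=\frac{\dlog y_0}{\dlog x_0},\qquad \rho_0=\frac{\dlog x_0}{d\gamma}.$$
Then $\gamma-1$ has a simple zero at $Q_2$. At $Q_1$ we have
$$\gamma=x_0+(2\theta-1)x_0^2+O(x_0^3),\qquad \rho_0-1/\gamma=1-2\theta+O(\gamma).$$
At any other zero of $\gamma$, the function $x_0$ is a unit, so $\gamma\rho_0$ vanishes and $\rho_0-1/\gamma$ has a pole.

Consider the map $(\gamma,\rho_0-1/\gamma)$ on the disjoint union of the curves $X^\sigma$. By the choice of $\theta$, each point lying over $Q_1$ is the only preimage of its image. The map is an immersion at these points, and every $X^\sigma$ contains one of them. Consequently,
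\begin{equation}\label{bir}
(\gamma,\rho_0)\text{ maps the curves }X^\sigma\text{ birationally onto }k\text{ distinct curves.}
\end{equation}

Put $\Sigma_1=\Sigma(x_0,y_0)\cup\gamma^{-1}\{0,1\}$ and $n_0=\deg\gamma$, and fix the numbers
$$n=|\Sigma_1|+2g-2+2n_0,\qquad J=(n+1)^2+4,\qquad M=n^2J+n .$$
Note that $n\ge n_0$ and $M\ge\mu$. Let $\mathcal F$ be the set of irreducible curves in $\PP^1\times\PP^1$, with coordinates $(t,z)$, which have degree at most $n$ in each variable and are not fibres $t=\text{const}$. On any curve of genus $g$, let $\gamma'$ be a function of degree $n_0$ and let $u\neq0$ be a function with at most $|\Sigma_1|$ distinct zeros and poles in total. Then
\begin{equation}\label{bound}
\text{the image of }(\gamma',\ \dlog u/d\gamma')\text{ belongs to }\mathcal F,
\end{equation}
since $\dlog u$ has only simple poles and $d\gamma'$ has at most $2g-2+2n_0$ zeros.

\medskip{\it Step 2. The point which will become a cusp.}
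We find a closed point $P\not\subset\Sigma_1$ at which $\gamma$ is finite and unramified, and whose residue field is generated over $\Q$ by $\gamma(P)$.

Write $K(X)=\Q(\gamma,\zeta)$, where $\zeta\ne0$ has minimal polynomial $G(\gamma,z)$ with $G\in\Q[t,z]$ monic in $z$. Let $\Delta\in\Q[t]$ be a non-zero multiple of the discriminant of $G$ vanishing on the finite set $\gamma(\Sigma_1)\subset\Q$. For $j(t)=G(t,0)\Delta(t)t^e$ with $e$ large,
$$G(t,j(t))=G(t,0)\,\big(1+\Delta(t)H(t)\big),\qquad H\in\Q[t],$$
and the second factor is not constant. Let $f$ be an irreducible divisor of that factor; it is prime to $\Delta$. The ring $\Q[t,\Delta^{-1}][z]/(G)$ is \'etale over $\Q[t,\Delta^{-1}]$, so it is the coordinate ring of an open subset of $X$. Its ideal $(f,z-j)$ is the required point $P$.

The substitution $t\mapsto\gamma$ identifies $\Q[t]/(f^M)$ with $\mathcal O_P/\mathfrak m_P^M$. Choose $p\in\Q[t]$ such that $\ord_P(\rho_0-p(\gamma))\ge M$.

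\medskip{\it Step 3. Integer exponents.}
Let $A$ be the set of rational numbers in $(0,1)$ other than the roots of $f$, the critical values of $\gamma$, and the elements of $\gamma(\Sigma_1)$. For $a\in\Q$ with $f(a)\ne0$, put
$$\Phi(a)=\Big(\frac1{t-a},\,1,\,a\Big)\in W:=\Q[t]/(f^M)\oplus\Q^2 .$$
Let $\Lambda\subset W$ be the group generated by all $m\Phi(a)$ with $a\in A$ and $m,am\in\Z$.

\begin{lem}\label{lattice} The group $\Lambda$ spans $W$ over $\Q$ and contains $\Phi(0)$ and $\Phi(1)$.
\end{lem}
{\bf Proof.} For distinct $a_1,\dots,a_s\in A$, the relation $\sum m_i\Phi(a_i)=0$ is equivalent to
\begin{equation}\label{hom}
\sum_{i=1}^s\frac{m_i}{t-a_i}=\frac{f(t)^Mh(t)}{\prod(t-a_i)},\qquad\deg h\le s-3-M\deg f,
\end{equation}
with a polynomial $h$. For $s=\dim W$ this forces $h=0$. So $\Lambda$ contains a lattice $\Lambda_0$ of full rank.

Let $\varepsilon\in\{0,1\}$, and take an integer $D>0$ with $D\Phi(\varepsilon)\in\Lambda_0$. In a basis of $\Lambda_0$, the coordinates of $\Phi(a)$ are rational functions of $a$, regular at $\varepsilon$. By weak approximation, we can choose $a\in A$ so close to $\varepsilon$ in the $\ell$-adic topologies, for the primes $\ell\mid D$, that $a$ and the coordinates of $\Phi(a)-\Phi(\varepsilon)$ have a common denominator $D'$ prime to $D$. Then $D'\Phi(\varepsilon)\in\Lambda$, and hence $\Phi(\varepsilon)\in\Lambda$. \proofend

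Fix $N\ge2$ with $N\cdot(p,0,0)\in\Lambda$. By Lemma \ref{lattice}, for suitable distinct $a_1,\dots,a_s\in A$ the equation
\begin{equation}\label{lin}
N\cdot(p,0,0)+(1-N)\Phi(0)+(N-1)\Phi(1)+\sum_{i=1}^sm_i\Phi(a_i)=0
\end{equation}
has a solution with all $m_i,a_im_i\in\Z$. Call such solutions integral. Adding more points $a_i$, we may assume that $s\ge M\deg f+J+2$. The complex solutions $m=(m_i)$ form an affine space $\mathcal A$, whose directions are given by \eqref{hom}. The integral solutions form a coset of a lattice spanning these directions, so they are Zariski dense in $\mathcal A$.

Put
$$x_1=x_0^N\gamma^{1-N}(\gamma-1)^{N-1},\qquad y_1=y_0^N(\gamma-1)^{N-1},$$
$$\rho=\frac{\dlog x_1}{d\gamma}=N\rho_0+\frac{1-N}\gamma+\frac{N-1}{\gamma-1},\qquad r_m(t)=-\sum_{i=1}^s\frac{m_i}{t-a_i},$$
and let $\Gamma$ be the image of $(\gamma,\rho)$. By \eqref{bir} and \eqref{bound}, the curves $\Gamma^\sigma$ are $k$ distinct members of $\mathcal F$, and the maps $X^\sigma\to\Gamma^\sigma$ are birational. By \eqref{lin}, for $m\in\mathcal A$ we have
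\begin{equation}\label{contact}
\ord\big(\rho-r_m(\gamma)\big)\ge M\quad\text{at each point over $P$ of each $X^\sigma$}.
\end{equation}

\medskip{\it Step 4. A general choice of exponents.}

\begin{lem}\label{general}
For all $m$ in a dense Zariski open subset of $\mathcal A$, the following holds. If $\Gamma'\in\mathcal F$ meets the graph of $r_m$ with multiplicity $\ge nJ$ at a point over some $b\in\PP^1\setminus\{a_1,\dots,a_s\}$, then $\Gamma'=\Gamma^\sigma$ for some $\sigma$.
\end{lem}
{\bf Proof.} First fix $\Gamma'$ and $b$. Put $\tau=t-b$, or $\tau=1/t$ if $b=\infty$. The function $r_m$ is regular at $b$. The curve $\Gamma'$ has a polynomial equation $F(\tau,z)=0$ with $F(0,z)\not\equiv0$. Over the Puiseux series in $\tau$, the polynomial $F$ is a unit times a product of at most $n$ factors, each of the form $z-\alpha(\tau)$ with $\ord\alpha\ge0$ or $1-z\alpha(\tau)$ with $\ord\alpha>0$. If
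\begin{equation}\label{high}
\ord_\tau F(\tau,r_m)\ge nJ,
\end{equation}
then $\ord(r_m-\alpha)\ge J$ for a factor of the first kind. This leaves at most $n$ possibilities for $r_m$ modulo $\tau^J$.

Suppose that $b$ is not a root of $f$. In \eqref{hom}, the bound on $\deg h$ is at least $J-1$. So the affine map $m\mapsto r_m\bmod\tau^J$ has rank $J$ for finite $b$, and rank $J-3$ for $b=\infty$. Thus \eqref{high} defines a subset of $\mathcal A$ of codimension at least $J-3>(n+1)^2$. The condition \eqref{high} is algebraic in $(m,\Gamma',b)$, and the pairs $(\Gamma',b)$ depend on at most $(n+1)^2$ parameters. Hence, for $m$ outside a proper closed subset of $\mathcal A$, it can hold only when $f(b)=0$.

If $f(b)=0$, then $b$ is the value of $\gamma$ at a point over $P$ on some $X^\sigma$. At this point $\tau$ is a local parameter. By \eqref{contact} and \eqref{high}, $F$ vanishes to order at least $nJ>2n^2$ on the corresponding branch of $\Gamma^\sigma$. Two distinct members of $\mathcal F$ have intersection number at most $2n^2$, so $\Gamma'=\Gamma^\sigma$. \proofend

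By \eqref{hom}, no $m_i$ is constant on $\mathcal A$. We can therefore fix an integral solution $m$ as in Lemma \ref{general} with all $m_i\ne0$. Write $r=r_m$.

\medskip{\it Step 5. The model.} Put
$$x=\lambda_1x_1\prod_{i=1}^s(\gamma-a_i)^{m_i},\qquad y=\lambda_2y_1\prod_{i=1}^s(\gamma-a_i)^{a_im_i}.$$
Since $(y_0,\gamma)=(1,0)$ on $Q_1$ and $(y_0/x_0,\gamma)=(1,1)$ on $Q_2$, we can choose $\lambda_1,\lambda_2\in\Q^*$ so that $y=1$ on $Q_1$ and $y/x=1$ on $Q_2$. The last two coordinates of \eqref{lin} give $\sum m_i=0$ and $\sum a_im_i=1-N$. Hence $x$ and $y$ are units at the poles of $\gamma$, and
\begin{equation}\label{forms}
\dlog x=\big(\rho-r(\gamma)\big)\,d\gamma,\qquad\dlog y=\gamma\dlog x .
\end{equation}
The set $\Sigma(x,y)$ is the disjoint union of $\Sigma_1$ and the fibres $\gamma^{-1}(a_i)$. With $e$ denoting the ramification index of $\gamma$, the vector $(\ord x,\ord y)$ equals
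$$\begin{array}{llll}
(1,0)&\text{on }Q_1,\qquad&(1-N)e\cdot(1,0)&\text{on }\gamma^{-1}(0)\setminus Q_1,\\
(-1,-1)&\text{on }Q_2,&(N-1)e\cdot(1,1)&\text{on }\gamma^{-1}(1)\setminus Q_2,\\
(m_i,a_im_i)&\text{on }\gamma^{-1}(a_i),\quad&N(\ord x_0,\ord y_0)&\text{elsewhere.}
\end{array}$$
So the pair $(x,y)$ is admissible. The field $\C(x,y)$ is closed under $d/dx$. By \eqref{forms} it contains $\gamma$ and $\rho$, and hence it equals $\C(X)$. Thus $C=C(x,y)$ is a plane model of $X$ over $K$. By \eqref{contact} and \eqref{forms}, $dx$ and $dy$ vanish to order at least $M$ at $P$, which lies outside $\Sigma(x,y)$.

\subsection{Proof of Theorem \ref{main}}
All the curves $C^\sigma$ belong to $V(C)$. Conversely, take any member of $V(C)$ and bring it to the form $C(x',y')$ of Lemma \ref{recover}(a). Put $\gamma'=\dlog y'/\dlog x'$. This function equals $0$ on $Q_1'$ and $1$ on $Q_2'$, so it is not constant, and $\deg\gamma'\le n_0$.

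For each $i$, the curve $X'$ has $n_0$ points at which $(\ord x',\ord y')=(m_i,a_im_i)$, and $\gamma'=a_i$ at each of them. Hence $\deg\gamma'=n_0$, and these points form the entire fibre over $a_i$, which is unramified. Since $\sum m_i=0$, the function
$$x_1'=x'\prod_{i=1}^s(\gamma'-a_i)^{-m_i}$$
has at most $|\Sigma_1|$ distinct zeros and poles. Put $\rho'=\dlog x_1'/d\gamma'$. The curve $X'$ has genus $g$, so by \eqref{bound} the image $\Gamma'$ of $(\gamma',\rho')$ lies in $\mathcal F$. Moreover,
\begin{equation}\label{forms2}
\dlog x'=\big(\rho'-r(\gamma')\big)\,d\gamma',\qquad\dlog y'=\gamma'\dlog x' .
\end{equation}

By Lemma \ref{recover}(a), $\dlog x'$ vanishes to order at least $M$ at a point $P'\notin\Sigma(x',y')$. The value $b=\gamma'(P')$ differs from all the $a_i$. The ramification index of $\gamma'$ at $P'$ is at most $n$, so
$$\ord_{P'}\big(\rho'-r(\gamma')\big)\ge M-n=n^2J .$$
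Dividing by this index, we see that $\Gamma'$ meets the graph of $r$ over $b$ with multiplicity at least $nJ$. By Lemma \ref{general}, $\Gamma'=\Gamma^\sigma$ for some $\sigma$.

The function $t$ has degree $n_0$ on $\Gamma^\sigma$, so the map $X'\to\Gamma^\sigma$ is birational. We may therefore identify $(X',\gamma',\rho')$ with $(X^\sigma,\gamma^\sigma,\rho^\sigma)$. As $r\in\Q(t)$, equations \eqref{forms} and \eqref{forms2} show that $x'/x^\sigma$ and $y'/y^\sigma$ are constant. Comparing orders, we get $Q_i'=Q_i^\sigma$. The values on $Q_1'$ then give $y'=y^\sigma$, and those on $Q_2'$ give $x'=x^\sigma$. Thus $C(x',y')=C^\sigma$.

Suppose that $C^\sigma$ and $C^{\sigma'}$ are projectively equivalent. By Lemma \ref{recover}(b) they coincide. The curve $C(x,y)$ determines the functions $x,y$ on its normalization, and hence $\gamma$ and $\rho$. So $\Gamma^\sigma=\Gamma^{\sigma'}$ and $\sigma=\sigma'$. The same lemma shows that each $C^\sigma$ has trivial stabilizer. All $k$ orbits thus have dimension $8$, so they are closed in $V(C)$ and are its connected components. \proofend

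\section{Rigid models with the least number of orbits}
Let $X$ be a curve over $\oQ$. Denote by $k(X)$ the least $k$ such that some plane model of $X$ belongs to a $k$-rigid family. Let $k_{\rm def}(X)$ be the least degree of a number field over which $X$ can be defined. Let $k_{\rm mod}(X)$ be the degree of its field of moduli, that is, the number of isomorphism classes among its conjugates.

\begin{thm}\label{least}
We have $k_{\rm mod}(X)\le k(X)\le k_{\rm def}(X)$.

{\rm(a)} If $X$ has genus at most one, or if $|\Aut(X)|$ is prime to $6$, then $k(X)=k_{\rm def}(X)$. In particular, such a curve has a strictly rigid plane model if and only if it can be defined over $\Q$.

{\rm(b)} There are curves with $k_{\rm mod}(X)=1$ and $k(X)=5$.
\end{thm}
{\bf Proof.} The lower bound holds because $V(C)$ contains all conjugates of $C$. The upper bound is Theorem \ref{main}.

(a) In genus at most one the two bounds agree. Otherwise, let $C$ be a plane model with $V(C)$ $k$-rigid. The locally closed set $V(C)$ is stable under all automorphisms of $\C$, so it is defined over $\Q$. Removing the finitely many orbits which have $\oQ$-points leaves a constructible set over $\oQ$ without $\oQ$-points, and such a set is empty. So we may take $C$ over $\oQ$.

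The elements of $\operatorname{Gal}(\oQ/\Q)$ preserving the orbit of $C$ form a subgroup of index at most $k$. Let $K$ be its fixed field. The stabilizer of $C$ in $\Aut(\PP^2)$ embeds into $\Aut(X)$. By a theorem of Bresciani \cite[Theorem 1.6]{Br}, a plane curve whose stabilizer is finite of order prime to $6$ descends to a curve on a Severi--Brauer surface over this field $K$. (The exceptional groups in that theorem all have order divisible by $2$ or $3$.) Normalizing, we obtain a model of $X$ over $K$, so $k_{\rm def}(X)\le k$.

(b) Take a central division algebra of degree $5$ over $\Q$, with Brauer class $\alpha$. In its Severi--Brauer variety, which is a form of $\PP^4$, let $Y$ be a smooth complete intersection of three anticanonical divisors over $\Q$. It is a curve of genus $g_Y\ge2$. The class of $H=\mathcal O(1)$ on $Y_\oQ$ is Galois invariant, and $H^l$ descends to $Y_K$ if and only if $l\alpha$ vanishes over $K$; see \cite[\S5.4]{GS}.

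Take a large $l$ prime to $5$ and a general divisor $B\in|H^{5l}|$ defined over $\Q$. It is reduced, and no non-trivial automorphism of $Y_\oQ$ preserves it. Let $\pi:X\to Y_\oQ$ be the cyclic cover branched along $B$ with $\pi_*\mathcal O_X=\bigoplus_{i=0}^4H^{-il}$. All conjugates of $X$ are isomorphic to $X$, and $X$ can be defined over a splitting field of $\alpha$ of degree $5$.

For large $l$, the genus of $X$ exceeds $10g_Y+16$. By the Castelnuovo--Severi inequality, $\oQ(Y)$ is then the only subfield of $\oQ(X)$ of index $5$ and genus $g_Y$. Every automorphism of $X$ thus descends to $(Y,B)$, and $\Aut(X)=\Z/5$.

Suppose that $X$ has a model over a number field $K$. Its quotient by the automorphism group, together with the branch divisor, is a form of $(Y,B)$. This pair has no non-trivial automorphisms, so the form is $(Y_K,B_K)$. The Harder--Narasimhan filtration of $\pi_*\mathcal O_X$ is then defined over $K$, and so is its graded piece $H^{-l}$. Hence $K$ splits $\alpha$, and $5$ divides $[K:\Q]$. Thus $k_{\rm def}(X)=5$, and (a) gives $k(X)=5$. \proofend

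\section{Strictly rigid curves of large genus}
For odd $n\ge3$, consider the curve $C_0$ with equation
\begin{equation}\label{kummer}
(x^n+y^n-z^n)^2-4x^ny^n=0 .
\end{equation}
Its infinitesimal rigidity for $n\ge5$ was observed in \cite[\S3.4]{AGLM}. After a quadratic transformation, we can determine the whole equisingular family.

\begin{thm}\label{fermat}
For odd $n\ge3$, the image $C$ of $C_0$ under $(1/x:1/y:1/z)$ is a strictly rigid irreducible curve of degree $4n$ and genus $(n-1)(n-2)/2$.
\end{thm}
{\bf Proof.} The preimage of $C_0$ under $(u^2:v^2:w^2)$ consists of the four curves $u^n\pm v^n\pm w^n=0$, which the deck group permutes simply transitively. So $C_0$ is birational to the Fermat curve of degree $n$. It misses the coordinate points, and it meets each coordinate line at $n$ points of type $A_{n-1}$, with intersection number $2$ at each. Hence $C$ has degree $4n$ and three points of multiplicity $2n$.

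Let $C'\in V(C)$. Its three corresponding points are not collinear, and we perform the quadratic transformation centered at them. The result is an irreducible curve $F=0$ of degree $2n$ which misses the coordinate points. By equisingularity, it meets the coordinate lines in the way just described.

We use approximate square roots (cf. \cite{AM}). Take $F$ monic in $z$. There is a unique form $f$ of degree $n$, monic in $z$, with $\deg_z(f^2-F)<n$, and this uniqueness holds over any $\C$-algebra of coefficients. The singularities on $x=0$ give a factorization
$$F(x,1,z)=\prod_{i=1}^n\big((z-\varphi_i(x))^2-x^nu_i(x)\big),\qquad\varphi_i,u_i\in\C[[x]].$$
So $F$ is a square modulo $x^n$, and by uniqueness $x^n$ divides $f^2-F$. The same holds for $y^n$. Hence $F=f^2-cx^ny^n$ with $c\in\C^*$. Exchanging the roles of $y$ and $z$, we also get $F=h^2-c'x^nz^n$ with $c'\in\C^*$. Therefore
$$(f-h)(f+h)=x^n(cy^n-c'z^n).$$
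As $x\nmid f$, after changing the sign of $h$ if necessary we have $f-h=ax^n$ with $a\in\C^*$. Then $2f=ax^n+(cy^n-c'z^n)/a$, and rescaling the coordinates turns $4F=0$ into \eqref{kummer}. So $C'$ is projectively equivalent to $C$. \proofend

\section{Irreducible $k$-rigid families with $k\ge2$}
For coprime $m,d$ with $1\le m\le d/2$, let $B_{m,d}$ be the curve $x^mz^{d-m}=y^d$. Let $L_x,L_y,L_z$ be the lines $x=0$, $y=0$, $z=0$.

\begin{thm}\label{two}
Let $V$ be a rigid family of reduced plane curves. Then either every orbit in $V$ is a connected component of $V$, or $V$ equals $V(C)$ or $V(C\cup L_z)$, where $C$ is one of the following curves:
\begin{itemize}
\item[{\rm(i)}] $B_{m,d}$ or $B_{m,d}\cup L_y$, with $2m<d<3m$;
\item[{\rm(ii)}] $B_{1,3}\cup L_y$;
\item[{\rm(iii)}] $B_{1,4}$.
\end{itemize}
All these families are irreducible and $2$-rigid. In particular, there is no irreducible $k$-rigid family with $k>2$, and no irreducible $2$-rigid family of curves with a component of positive genus.
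\end{thm}

The list includes the two quartic families of \cite[Theorem 1]{KS} and the two series of \cite[Theorems 7 and 8]{KS}.

\medskip
{\bf Proof.} If all orbits are closed in $V$, they are its connected components. Otherwise $V$ has more than one orbit, and one of them has dimension less than $8$. So $V=V(C_0)$ for a curve $C_0$ with infinite stabilizer. By the classification of Aluffi and Faber \cite{AF}, in suitable coordinates $C_0$ is
\begin{itemize}
\item[(A)] a union of lines, all but at most one of which are concurrent; or
\item[(B)] a union of $r\ge1$ conics $xz-y^2=\lambda_iz^2$, possibly with $L_z$; or
\item[(C)] a union of $r\ge1$ curves $x^mz^{d-m}=\lambda_iy^d$, $\lambda_i\ne0$, possibly with some coordinate lines.
\end{itemize}

In case (A), four concurrent lines have a variable cross-ratio, which contradicts rigidity. Without four concurrent lines, $V$ is a single orbit.

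In cases (B) and (C), varying the distinct numbers $\lambda_i$ is an equisingular deformation. For $r\ge2$, the non-linear components span a pencil. Its reducible or non-reduced members are $\lambda=\infty$ in case (B), and $\lambda=0,\infty$ in case (C). Hence the set of ratios $(\lambda_i-\lambda_j)/(\lambda_i-\lambda_l)$, respectively $\lambda_i/\lambda_j$, is a projective invariant. Rigidity thus forces $r\le2$ in case (B) and $r=1$ in case (C).

Pairs of conics meeting in a single point form one orbit, with or without their common tangent. If $C_0$ has only one conic, then the lines of any curve in $V$ are prescribed tangents or the chord at no more than two points of the conic, and again $V$ is one orbit. This leaves the case where $C_0$ is the union of $B_{m,d}$, $d>2m$, and some coordinate lines.

Let $C'\in V(C_0)$, and let $B'$ be its component of degree $d$. At the point corresponding to $(1:0:0)$, the rational curve $B'$ has a branch of type $u^{d-m}=v^d$. Since $d<2(d-m)$, the tangent line meets this branch with multiplicity $d$. Put the point at $(1:0:0)$ and its tangent at $z=0$. In the chart $z=1$, the curve $B'$ is then parametrized by polynomials $x(t),y(t)$ of degrees $d$ and $m$. If $m\ge2$, it also has a branch of type $u^m=v^d$, which we place at $t=0$. For every $m\geq1$, after an affine change of coordinates we obtain
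\begin{equation}\label{normal}
y=t^m,\qquad x=t^d+\sum_{2\le j<d/m}c_jt^{jm}.
\end{equation}

A component of $C'$ corresponding to $L_z$ meets $B'$ only at $(1:0:0)$, so it is $z=0$. Components corresponding to $L_x$ or $L_y$ meet the affine part of $B'$ in one and the same point. This is the point $t=0$ if $m\ge2$, and for $m=1$ we choose the origin of $t$ there. So the component corresponding to $L_y$ is $y=0$. If $L_x\subset C_0$, then some affine function of $x,y$ restricts to $t^d$. In that case all $c_j$ vanish, and $V(C_0)$ is one orbit.

Assume that $L_x\not\subset C_0$. If $m=1$ and $L_y\not\subset C_0$, we translate $t$ to make $c_{d-1}=0$. Let $e$ be the number of remaining coefficients $c_j$. Conversely, every choice of these coefficients gives a member of $V(C_0)$. Indeed, the automorphism $(x,y)\mapsto(x-\sum c_jy^j,y)$ identifies the affine parts. At infinity, the local coordinates $y/x$ and $1/x$ always have the coprime orders $d-m$ and $d$. So $V(C_0)$ is an image of $\Aut(\PP^2)\times\C^e$ and is irreducible.

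A projective equivalence between two such curves preserves $(1:0:0)$ and $z=0$, so it induces an affine change of $t$. By our normalizations, this change is $t\mapsto at$, and it replaces $c_j$ by $a^{d-jm}c_j$. The orbits in $V(C_0)$ therefore correspond to the orbits of a linear action of $\C^*$ on $\C^e$ with positive weights. There is one orbit if $e=0$, there are two if $e=1$, and there are infinitely many if $e\ge2$.

Finally, if $m=1$ and $L_y\not\subset C_0$, then $e=d-3$, and $e=1$ gives (iii). Otherwise $e=1$ means that $2<d/m\le3$, which gives (i) and (ii). \proofend

\end{document}
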